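\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{constr}[thrm]{Construction}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\newcommand{\tZ}{\widetilde Z}

\begin{document}

\title{Contracted pseudo-effective classes and the relative diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre, Jiang and Voisin conjectured that a pseudo-effective cycle class with zero pushforward can be approximated by contracted effective cycles. Fulger and Lehmann proved this for maps from complex fourfolds onto threefolds, and for almost exceptional movable classes in every dimension. We give a short proof of both theorems, valid in any characteristic, by applying Riemann--Roch for curves to the relative diagonal.
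\end{abstract}

\maketitle

\section{Introduction}

A morphism $\pi:X\to Y$ of projective varieties \emph{contracts} a subvariety $Z$ if $\dim\pi(Z)<\dim Z$. The classes of contracted $k$-dimensional subvarieties span a closed cone $\Eff_k(\pi)$, which lies in the face $\Eff_k(X)\cap\ker\pi_*$ of the pseudo-effective cone. The opposite inclusion is not formal, since a class in this face may be given as a limit of cycles none of which is contracted. That inclusion was conjectured for homology classes in \cite{djv13}, and we study the numerical form stated in \cite{fl16}.

\begin{conj}[Strong Conjecture]
Every $\alpha\in\Eff_k(X)$ with $\pi_*\alpha=0$ lies in $\Eff_k(\pi)$.
\end{conj}

Curves and divisors on complex varieties were treated in \cite[Theorem 1.4]{djv13}. The next statement, over $\mathbb C$, is the main result of Fulger and Lehmann \cite[Corollary 6.16]{fl16}. Our purpose is to give it a simple proof, which works over any algebraically closed field.

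\begin{thrm}[cf.\ \ref{thm:sc}]\label{thm:main}
The Strong Conjecture is true for every morphism from a projective fourfold onto a threefold.
\end{thrm}

Behind it lies a theorem about movable classes in arbitrary dimension. Over $\mathbb C$ this is \cite[Theorem 1.3 and Corollary 6.12]{fl16}.

\begin{thrm}[cf.\ \ref{thm:diffuse} and \ref{thm:msc}]\label{thm:intromov}
Let $\pi:X\to Y$ be surjective of relative dimension $e\geq1$, let $H$ be ample on $Y$, and let $k\geq e$. A class $\alpha\in\Mov_k(X)$ with $\pi^*H^{k-e+1}\cdot\alpha=0$ is a limit of classes of effective movable cycles contracted by $\pi$.
\end{thrm}

We also recover the finer statement \cite[Theorem 6.11]{fl16} that such a class is a pullback on a flat model of $\pi$ (Theorem \ref{thm:pullback}), and the description of exceptional classes in \cite[Theorem 1.5]{fl16} (Theorem \ref{thm:exc}).

The proof in \cite{fl16}, the only earlier one known to us, reduces to movable curves and applies a theorem of Peternell \cite{pet12}. The reduction uses resolution, flattening, and a restriction theorem for basepoint free families. For fourfolds, the argument is then extended to ``weakly movable'' classes using Hilbert schemes and \cite{bdpp13}, and combined with the divisor case from \cite{djv13}. Our proof of Theorem \ref{thm:main} uses none of these tools, and it proves the divisor case along the way. Its one input beyond textbook material is that the degree is a norm on the pseudo-effective cone.

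The idea is easiest to see when $Y$ is smooth and $\pi$ is a smooth family of connected curves. Let $A$ be ample on $X$, of degree $a$ on the fibers, and let $p,q:X\times_YX\to X$ be the projections. A divisor $D$ on $X\times_YX$ acts on classes by $\alpha\mapsto q_*(D\cdot p^*\alpha)$. The diagonal $\Delta$ acts as the identity, $p^*A$ sends $\alpha$ to $\pi^*\pi_*(A\cdot\alpha)$, and $q^*A$ annihilates $\ker\pi_*$. For every integer $s$, the divisor
\[
\Delta+s(a\Delta-p^*A)
\]
has degree one on the fibers of $q$. By Riemann--Roch, a multiple of it becomes effective after adding a multiple of $q^*A$. So if $\alpha$ is movable and $\pi_*\alpha=0$, the class
\[
\alpha+s\bigl(a\alpha-\pi^*\pi_*(A\cdot\alpha)\bigr)
\]
is pseudo-effective for all $s$. The cone contains no line, hence $a\alpha=\pi^*\pi_*(A\cdot\alpha)$. In general we blow up the diagonal and run this argument on cycles rather than classes.

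Several ingredients have earlier sources. Treating the diagonal as a point of the generic fiber and spreading out is the method of Bloch and Srinivas \cite{bs83}. The use of the parameter $s$ imitates the classical proof that, on a curve, the height attached to a divisor of degree zero is negligible against an ample height (see \cite[\S B.3]{hs00}). Degree bounds related to Corollary \ref{cor:degree} occur in the study of dynamical degrees \cite{tru15,dan20}. The division of extremal classes into two types in Lemma \ref{lem:split}, and its use for fourfolds, follow \cite[\S6.3]{fl16}. The argument for curve classes is that of \cite{djv13}.

\subsection{Organization}
Section \ref{s:back} fixes terminology. Section \ref{s:exc} contains the Riemann--Roch lemma and its consequences for exceptional classes. In Section \ref{s:almost} we apply the lemma to the diagonal, and in Section \ref{s:sc} we deduce Theorem \ref{thm:main}. The refinements for movable classes are in Section \ref{s:mov}.

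\section{Background on numerical classes}\label{s:back}

The ground field is algebraically closed, of any characteristic. Varieties are integral, and projective unless we say otherwise. Divisors are Cartier and cycles have real coefficients. We often use the same letter for a divisor and its pullbacks. If $\pi$ is surjective of relative dimension $e$, then $(D_1\cdots D_e)_\pi$ denotes an intersection number on the generic fiber of $\pi$.

\subsection{Positive cones}
Let $N_k(X)$ be the space of $k$-cycles modulo numerical equivalence \cite[Chapter 19]{ful84}, and let $\Eff_k(X)$ be the closure of the cone of effective classes. We write $\beta\preceq\gamma$ when $\gamma-\beta\in\Eff_k(X)$. This order is preserved by pushforward and by intersection with a nef divisor.

\begin{thrm}[{\cite[Theorem 1.4(3)]{fl17a}}]\label{thm:norm}
Given an ample divisor $A$ on $X$, there is a norm on $N_k(X)$ with $\|\alpha\|=A^k\cdot\alpha$ for all $\alpha\in\Eff_k(X)$.
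\end{thrm}

In particular $\Eff_k(X)$ contains no line, so each of its elements is a finite sum of extremal classes. If $H$ is ample on $Y$ and $\alpha\in\Eff_k(X)$, then $\pi_*\alpha=0$ exactly when $H^k\cdot\alpha=0$. Finally, the identity $2\beta=(\gamma+\beta)-(\gamma-\beta)$ shows that
\begin{equation}\label{eq:squeeze}
\gamma\pm\beta\succeq0\quad\Longrightarrow\quad\|\beta\|\leq\|\gamma\|.
\end{equation}

A \emph{strongly movable family} of $k$-cycles is a closed subvariety of $T\times X$ that dominates $X$ and is flat of relative dimension $k$ over a quasi-projective variety $T$. The cycles of its fibers over $T$ are its \emph{members}, and they all have the same class. These classes span the closed cone $\Mov_k(X)$ of \emph{movable} classes \cite{fl17b}.

\subsection{Cycles in general position}

\begin{defn}
An effective cycle is \emph{off} a closed subset $B$ if none of its components is contained in $B$. A statement holds for \emph{almost all} effective cycles on $X$ if, for some closed $B\subsetneq X$, it holds for all those off $B$. A class is \emph{diffuse} if, for every closed $B\subsetneq X$, it is a limit of classes of effective cycles off $B$.
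\end{defn}

A general member of a strongly movable family is off any given $B\subsetneq X$, so movable classes are diffuse. So are the weakly movable classes of \cite[Definition 6.14]{fl16}. If $Z$ is off $B$, then its intersection with a general member of a basepoint free linear system is effective and off $B$, because that member contains no component of $|Z|$ or of $|Z|\cap B$.

\begin{lem}\label{lem:split}
Let $B\subsetneq X$ be closed, with components $\iota_j:B_j\hookrightarrow X$. Any $\alpha\in\Eff_k(X)$ can be written as $\alpha_0+\sum_j\iota_{j*}\alpha_j$, where $\alpha_j\in\Eff_k(B_j)$ and $\alpha_0$ is a limit of classes of effective cycles off $B$. Consequently, an extremal class is either diffuse or the pushforward of a pseudo-effective class on a proper subvariety.
\end{lem}

\begin{proof}
Write $\alpha$ as a limit of effective cycles, and split each of them into a part off $B$ and parts supported on the $B_j$. All the parts have bounded degree. By Theorem \ref{thm:norm} their classes converge along a subsequence, in $N_k(X)$ and $N_k(B_j)$ respectively.

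If $\alpha$ is extremal, every summand is a non-negative multiple of $\alpha$. If $\alpha$ is also not diffuse, then $\alpha_0=0$ for a suitable $B$, and some $\iota_{j*}\alpha_j$ is a positive multiple of $\alpha$.
\end{proof}

\section{Exceptional classes}\label{s:exc}

In this section and the next, $\pi:X\to Y$ is surjective of relative dimension $e$, the divisor $A$ is very ample on $X$, and $H$ is ample on $Y$. Constants never depend on the cycle $Z$. All of our estimates come from the following lemma.

\begin{lem}\label{lem:rr}
Let $D$ be a divisor on $X$. Suppose either that $j=e$, or that $j=e-1\geq0$ and $(D\cdot A^{e-1})_\pi>0$. Then there is a constant $C>0$ such that
\[
(D+CH)\cdot A^j\cdot[Z]\succeq0
\]
for almost all effective cycles $Z$ on $X$.
\end{lem}

\begin{proof}
Let $P=|A|^j$, let $L$ be ample on $P$, and put
\[
I=\{(x,G_1,\dots,G_j)\in X\times P\ :\ x\in G_1\cap\dots\cap G_j\}.
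\]
The projection $\rho:I\to X$ is a fiber product of projective bundles, so $I$ is a variety. The generic fiber $\Gamma$ of $g:I\to Y\times P$ is the section of the generic fiber of $\pi$ by $j$ generic hyperplanes. Thus $\Gamma$ is either a point or an integral curve on which $D$ has positive degree. By Riemann--Roch, $mD$ has a nonzero section on $\Gamma$ for some $m>0$, that is, $g_*\mathcal O_I(mD)\neq0$. Twisting this sheaf by a large multiple of the ample divisor $H+L$, we find an effective divisor
\[
R\sim mD+cH+cL\qquad\text{on }I,\text{ with }c>0.
\]

The set $B=X\setminus\rho(I\setminus|R|)$ is closed and proper. If $Z$ is a subvariety not contained in $B$, then $\rho^{-1}Z$ is a variety not contained in $|R|$, so $R\cdot[\rho^{-1}Z]\succeq0$. Intersect with $L^{\dim P}$ and push forward by $\rho$. Since $L^{\dim P+1}=0$ and $\rho_*(L^{\dim P}\cdot[\rho^{-1}Z])$ is a positive multiple of $A^j\cdot[Z]$, we get $(mD+cH)\cdot A^j\cdot[Z]\succeq0$.
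\end{proof}

\begin{cor}\label{cor:degree}
There is a constant $C$ such that, for almost all effective cycles $Z$,
\[
A^{e+i}\cdot[Z]\preceq C^i\,A^e\cdot H^i\cdot[Z]\qquad\text{for all }i\geq0.
\]
\end{cor}

\begin{proof}
The case $i=1$ is Lemma \ref{lem:rr} with $j=e$ and $D=-A$. Intersecting it with monomials in $A$ and $H$ lets us replace $A$ by $CH$ one factor at a time.
\end{proof}

Following \cite{fl16}, we call $\alpha\in\Eff_k(X)$ \emph{exceptional} if $k\geq e$ and $H^{k-e}\cdot\alpha=0$.

\begin{thrm}\label{thm:exc}
A diffuse exceptional class is zero. There is a closed subset $B\subsetneq X$ such that every exceptional class is a sum of pushforwards of pseudo-effective classes on the components of $B$.
\end{thrm}

\begin{proof}
Let $B$ be the closed set excluded in Corollary \ref{cor:degree}. A limit $\alpha_0$ of classes of effective $k$-cycles off $B$ satisfies $\|\alpha_0\|\leq C^{k-e}A^e\cdot H^{k-e}\cdot\alpha_0$, so it vanishes if it is exceptional. Pseudo-effective summands of an exceptional class are exceptional, and Lemma \ref{lem:split} finishes the proof.
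\end{proof}

\section{Almost exceptional classes}\label{s:almost}

Assume now that $k\geq e\geq1$, and set $r=k-e+1$. A class $\alpha\in\Eff_k(X)$ is \emph{almost exceptional} if $H^r\cdot\alpha=0$. For $e=1$ this just says that $\pi_*\alpha=0$. We measure the failure of the condition for an effective $k$-cycle $Z$ by the number
\[
\delta(Z)=A^{e-1}\cdot H^r\cdot[Z].
\]
We will attach to $Z$ a contracted effective class $v(Z)$, and show that it is close to $[Z]$ when $\delta(Z)$ is small.

\subsection{The relative diagonal}

\begin{constr}\label{constr}
Let $W_0$ be a reduced irreducible component of $X\times_YX$ containing the diagonal $\Delta$. It has dimension $\dim X+e$, because $\pi$ is flat over a dense open subset of $Y$. Let $W$ be the blow-up of $W_0$ along $\Delta$, with exceptional divisor $E$. The projections $p,q:W\to X$ are surjective of relative dimension $e$, and
\[
\pi\circ p=\pi\circ q,\qquad p|_E=q|_E.
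\]
Put $A_1=p^*A$ and $A_2=q^*A$. The diagonal of a projective space is cut out by bilinear equations, so $A_1+A_2-E$ is basepoint free and embeds $W$ in some $W_0\times\mathbb P^N$. Hence $M=2A_1+2A_2-E$ is very ample, and $M-A_1$ and $M-A_2$ are nef. Define
\[
a=(A_1\cdot M^{e-1})_q,\qquad b=(E\cdot M^{e-1})_q=(E\cdot M^{e-1})_p.
\]
Both expressions for $b$ compute the $M$-degree of the generic fiber of the surjection $E\to X$, so $b>0$. Also $a\geq(A_1^e)_q>0$, since $A_1$ is ample on the fibers of the second projection of $W_0$.
\end{constr}

Fix a dense open set $U\subset X$ over which $p$ is flat. For an effective $k$-cycle $Z$ off $X\setminus U$, let $\tZ$ be the closure in $W$ of the flat pullback $p^*(Z|_U)$. It is an effective $(k+e)$-cycle. Intersection numbers are constant in flat families, so for any divisors $D_i$ on $W$ we have
\begin{equation}\label{eq:push}
p_*(D_1\cdots D_e\cdot[\tZ])=(D_1\cdots D_e)_p\,[Z].
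\end{equation}
A proper closed subset of $W$ meets the general fiber of $p$ in dimension less than $e$, so $\tZ$ is off that subset for almost all $Z$. We may therefore apply the results of Section \ref{s:exc} to $\tZ$, for either of the maps $p$ and $q$, with $(M,A)$ in the role of $(A,H)$.

Now set
\[
\gamma(Z)=M^{e-1}\cdot[\tZ]\in\Eff_{k+1}(W),\qquad
v(Z)=\tfrac1a\,q_*\bigl(A_1\cdot\gamma(Z)\bigr)\in\Eff_k(X).
\]
These classes depend linearly on the cycle $Z$. To represent $a\,v(Z)$, cut $\tZ$ with $p^*G$ for a general $G\in|A|$ and with $e-1$ general members of $|M|$, and push forward by $q$. The resulting effective cycle lies over $\pi(|Z|\cap G)$, which has dimension less than $k$. Therefore
\begin{equation}\label{eq:vertical}
v(Z)\in\Eff_k(\pi).
\end{equation}

\subsection{Approximation by contracted cycles}

\begin{prop}\label{prop:estimate}
For each integer $s\geq1$ there is a constant $C_s>0$ such that almost all effective $k$-cycles $Z$ satisfy
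\[
\|[Z]-v(Z)\|\leq\tfrac1s\|[Z]\|+C_s\,\delta(Z).
\]
The excluded closed set may depend on $s$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma(Z)$. We first bound $q_*\gamma$. For almost all $Z$, this class is represented by an effective cycle off any prescribed proper closed subset of $X$. Applying Corollary \ref{cor:degree} to $\pi$, then the nefness of $M-A_2$, and then Corollary \ref{cor:degree} to $p$, we get
\[
\|q_*\gamma\|\leq C\,A_2^e\cdot H^r\cdot\gamma
\leq C\,M^{2e-1}\cdot H^r\cdot[\tZ]
\leq C'\,M^e\cdot A_1^{e-1}\cdot H^r\cdot[\tZ].
\]
By \eqref{eq:push} and the projection formula, this says that
\begin{equation}\label{eq:error}
\|q_*\gamma\|\leq C''\delta(Z).
\end{equation}

Next, $E\cdot\gamma$ is represented by a cycle supported on $E$, where $p$ and $q$ agree. So \eqref{eq:push} gives
\[
q_*(E\cdot\gamma)=p_*(E\cdot\gamma)=b\,[Z].
\]
The two divisors $D_\pm=E\pm s(aE-bA_1)$ satisfy $(D_\pm\cdot M^{e-1})_q=b>0$. By Lemma \ref{lem:rr} for $q$, there is a constant $c_s$ such that $(D_\pm+c_sA_2)\cdot\gamma\succeq0$ for almost all $Z$. Pushing forward by $q$ gives
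\[
b\,[Z]+c_s\,A\cdot q_*\gamma\ \pm\ sab\,\bigl([Z]-v(Z)\bigr)\succeq0.
\]
By \eqref{eq:squeeze} and \eqref{eq:error} we conclude that $sab\,\|[Z]-v(Z)\|\leq b\,\|[Z]\|+c_sC''\delta(Z)$. Since $a\geq1$, the proposition follows.
\end{proof}

\begin{thrm}\label{thm:diffuse}
Every diffuse almost exceptional class $\alpha$ lies in $\Eff_k(\pi)$.
\end{thrm}

\begin{proof}
The number $\delta(Z)$ tends to $0$ as $[Z]\to\alpha$. Since $\alpha$ is diffuse, for each $s$ we can choose an effective cycle $Z_s$ that satisfies the estimate of Proposition \ref{prop:estimate} for this $s$, and for which
\[
\|[Z_s]-\alpha\|+C_s\,\delta(Z_s)\leq 1/s.
\]
Then $v(Z_s)\to\alpha$, and \eqref{eq:vertical} applies.
\end{proof}

\section{The Strong Conjecture for fourfolds}\label{s:sc}

Theorem \ref{thm:main} is the case $n=4$, $e=1$ of parts (1) and (2) below. These parts also cover the almost exceptional classes on fourfolds over an arbitrary target, as in \cite[Corollary 6.16]{fl16}.

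\begin{thrm}\label{thm:sc}
Let $\pi:X\to Y$ be a morphism and let $H$ be ample on $Y$. Put $n=\dim X$ and $e=n-\dim\pi(X)$. A class $\alpha\in\Eff_k(X)$ with $\pi_*\alpha=0$ lies in $\Eff_k(\pi)$ in each of the following cases:
\begin{enumerate}
\item $k\leq1$ or $k\geq n-1$;
\item $k=n-2$, and either $e\neq2$ or $H^{k-1}\cdot\alpha=0$;
\item every fiber of $\pi$ has dimension at most one.
\end{enumerate}
\end{thrm}

\begin{proof}
The hypothesis $\pi_*\alpha=0$ means that $H^k\cdot\alpha=0$, so we may replace $Y$ by $\pi(X)$. If $k=0$, then $\alpha=0$.

For $k=1$ we recall the argument of \cite{djv13}. Suppose that $\alpha\notin\Eff_1(\pi)$. Some real divisor class is then non-negative on $\Eff_1(\pi)$ and negative on $\alpha$. Adding a small ample class and scaling, we get a divisor $D$ that is positive on $\Eff_1(\pi)\setminus\{0\}$ and negative on $\alpha$. By Kleiman's criterion $D$ is ample on every fiber, so $D+mH$ is ample for $m\gg0$. But $(D+mH)\cdot\alpha=D\cdot\alpha<0$, a contradiction.

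For $k\geq2$ we use induction on $n$. The hypotheses pass to pseudo-effective summands, so we may assume that $\alpha$ is extremal. Suppose first that $\alpha$ is the pushforward of a pseudo-effective class $\alpha'$ on a proper subvariety $X'$. Then $H^k\cdot\alpha'=0$, and $(\pi|_{X'},\alpha')$ falls under (1) or (3), so the induction hypothesis applies.

Otherwise $\alpha$ is diffuse, by Lemma \ref{lem:split}. If $e=0$, then $\alpha=0$ by Theorem \ref{thm:exc}. If $k>n-e=\dim Y$, then every $k$-cycle is contracted. What remains is $e=1$, or $e=2$ and $k=n-2$. In both cases $\alpha$ is almost exceptional, and Theorem \ref{thm:diffuse} applies.
\end{proof}

\begin{rmk}
As in \cite{fl16}, one case in dimension four is not covered: $e=k=2$ and $H\cdot\alpha\neq0$. There the term $\delta(Z)$ does not tend to zero as $[Z]\to\alpha$.
\end{rmk}

\section{Movable classes}\label{s:mov}

We return to the notation of Section \ref{s:almost}. When $\alpha$ is movable, the classes $v(Z_s)$ give more precise information. We recognize movable cycles by the following standard observation.

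\begin{lem}\label{lem:bounded}
Fix integers $k$ and $d$. Almost all $k$-dimensional subvarieties of $X$ of degree at most $d$ are members of strongly movable families.
\end{lem}

\begin{proof}
Subvarieties of bounded degree have finitely many Hilbert polynomials \cite[\S2]{gro61}, so they are parametrized by an open subscheme of finite type of the Hilbert scheme. Over each reduced irreducible component, the universal family is integral. Exclude the closures of the images of those finitely many families that do not dominate $X$.
\end{proof}

\subsection{The Movable Strong Conjecture}
Let $\Mov_k(\pi)$ be the closed cone spanned by the contracted members of strongly movable families of $k$-cycles. The following is Theorem \ref{thm:intromov}. (When $e=0$, a movable class in $\ker\pi_*$ is zero by Theorem \ref{thm:exc}.)

\begin{thrm}\label{thm:msc}
Every movable almost exceptional class $\alpha$ lies in $\Mov_k(\pi)$.
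\end{thrm}

\begin{proof}
In the proof of Theorem \ref{thm:diffuse}, take each $Z_s$ to be a non-negative combination of general members of strongly movable families. It is enough to show that $v(Z)\in\Mov_k(\pi)$ for a general member $Z$ of one such family. The class $[Z]$ is fixed, so Proposition \ref{prop:estimate} with $s=1$ bounds $\|a\,v(Z)\|$ by a number $d$ independent of the general member. The contracted cycle representing $a\,v(Z)$ has integer coefficients, and for general $Z$ it is off the closed set that Lemma \ref{lem:bounded} attaches to $d$. So each of its components is a member of a strongly movable family.
\end{proof}

\subsection{Descent to a flat model}
By a \emph{flat model} of $\pi$ we mean a birational morphism $f_Y:Y'\to Y$, with $Y'$ smooth, such that the main component $X'$ of $X\times_YY'$ is flat over $Y'$. Write $f_X:X'\to X$ and $\pi':X'\to Y'$ for the projections. Since $Y'$ is smooth, flat pullback by $\pi'$ is well defined on numerical classes \cite[\S2.1]{fl17a}.

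\begin{thrm}\label{thm:pullback}
Suppose that the generic fiber of $\pi$ is geometrically integral, and fix a flat model. For every movable almost exceptional class $\alpha$ there is a class $\beta\in\Mov_{k-e}(Y')$ with $\alpha=f_{X*}\pi'^*\beta$.
\end{thrm}

For a surjection with connected fibers between smooth complex varieties, the generic fiber is geometrically integral, and flat models exist by flattening and resolution. So this contains \cite[Theorem 6.11]{fl16}, whose case $e=0$ is settled by taking $X'=Y'=X$.

\begin{proof}
Choose the cycles $Z_s$ as in Theorem \ref{thm:msc}, and put $w(Z)=q_*(A_1^e\cdot[\tZ])$. Expand the product $A_1\cdot(2A_1+2A_2-E)^{e-1}$ in the definition of $v(Z)$. In a term containing $E$ we may replace $q_*$ by $p_*$. The term then vanishes by \eqref{eq:push}, since $A_1$ is trivial on the fibers of $p$. Each remaining monomial other than $A_1^e$ contains $A_2$, so it contributes a class between $0$ and $A\cdot q_*\gamma(Z)$. By \eqref{eq:error},
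\[
\alpha=\lim_{s\to\infty}v(Z_s)=\frac{2^{e-1}}a\lim_{s\to\infty}w(Z_s).
\]

Let $V(Z)$ be the pushforward to $Y$ of the intersection of $Z$ with $e$ general members of $|A|$, and let $V'(Z)$ be its strict transform on $Y'$. For almost all $Z$ these cycles are off any prescribed proper closed subsets. We claim that, for almost all $Z$,
\[
w(Z)=f_{X*}\pi'^*[V'(Z)].
\]
Choose a dense open set $Y^0\subset Y$ over which $f_Y$ is an isomorphism and $\pi$ is flat with geometrically integral fibers. Over $Y^0$ the scheme $X\times_YX$ is integral, hence equal to $W_0$. For almost all $Z$ the cycle $\tZ$ is off $E$, so its pushforward to $W_0$ is the closure of the flat pullback of $Z|_{\pi^{-1}(Y^0)}$ by the first projection. By flat base change \cite[Proposition 1.7]{ful84}, $w(Z)$ is the class of the closure of $\pi^*(V(Z)|_{Y^0})$. So is $f_{X*}\pi'^*[V'(Z)]$, because by flatness each component of $\pi'^*V'(Z)$ dominates a component of $V'(Z)$. This proves the claim.

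Corollary \ref{cor:degree} for $f_Y$ bounds the degree of $V'(Z)$ by a constant times
\[
H^{k-e}\cdot[V(Z)]=A^e\cdot H^{k-e}\cdot[Z].
\]
As in Theorem \ref{thm:msc}, Lemma \ref{lem:bounded} now shows that $[V'(Z)]$ is movable when $Z$ is a general member of a strongly movable family. Thus the classes $\frac{2^{e-1}}a[V'(Z_s)]$ form a bounded sequence in $\Mov_{k-e}(Y')$. Any limit point $\beta$ has the required property.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[BS83]{bs83}
S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BDPP13]{bdpp13}
S.~Boucksom, J.-P.~Demailly, M.~P\u aun, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Dan20]{dan20}
N.-B.~Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1268--1310.

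\bibitem[DJV13]{djv13}
O.~Debarre, Z.~Jiang, and C.~Voisin, \emph{Pseudo-effective classes and pushforwards}, Pure Appl. Math. Q. \textbf{9} (2013), 643--664.

\bibitem[FL16]{fl16}
M.~Fulger and B.~Lehmann, \emph{Morphisms and faces of pseudo-effective cones}, Proc. Lond. Math. Soc. \textbf{112} (2016), 651--676. Numbering as in arXiv:1601.03314.

\bibitem[FL17a]{fl17a}
M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28. Numbering as in arXiv:1408.5154.

\bibitem[FL17b]{fl17b}
M.~Fulger and B.~Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. \textbf{26} (2017), 43--106.

\bibitem[Ful84]{ful84}
W.~Fulton, \emph{Intersection theory}, Springer, Berlin, 1984.

\bibitem[Gro61]{gro61}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, Exp.~221.

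\bibitem[HS00]{hs00}
M.~Hindry and J.~H.~Silverman, \emph{Diophantine geometry: an introduction}, Springer, New York, 2000.

\bibitem[Pet12]{pet12}
T.~Peternell, \emph{Varieties with generically nef tangent bundles}, J. Eur. Math. Soc. \textbf{14} (2012), 571--603.

\bibitem[Tru15]{tru15}
T.~T.~Truong, \emph{(Relative) dynamical degrees of rational maps over an algebraic closed field}, arXiv:1501.01523.

\end{thebibliography}

\end{document}
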